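# Overlaps between Bethe states and periodic product states in XXZ Heisenberg chains: solution of the recursion and the limits of determinant formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the overlaps between Bethe states of the XXZ spin-1/2 chain and product states with a unit cell of arbitrary size. For cells not orthogonal to the reference state, we solve the recursion of Piroli and Calabrese by reducing it to a normal form. On shell, the overlap becomes a sum over partitions of the magnons into clusters of zero reduced momentum. For every nonzero anisotropy we prove that clusters of three or more magnons are absent only for two-site product states and spin helices. For each of the remaining cells, computing the overlaps with eigenstates is #P-hard. Off shell, and away from nontrivial roots of unity, we prove hardness for every periodic spin configuration other than the ferromagnetic and Néel ones, including the domain state ↑↑↓↓. Unless permanents can be computed in polynomial time, none of these states has an efficiently computable determinant formula.

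## I. Introduction

The evolution of an isolated quantum system after a quench is fixed by the energies, the form factors, and the overlaps of the eigenstates with the initial state. In integrable chains the Bethe Ansatz supplies the first two [1]. The overlaps, which are also the input of the quench action method [2], are known only for special states.

Piroli and Calabrese [3] derived a recursion for the overlaps of XXZ Bethe states with products of identical $G$-site cells. They solved it for the Néel and dimer states, recovering Pozsgay's determinants [4]. They asked whether compact solutions exist for other states, and listed the four-site domain state among their examples.

Later progress has centred on integrable initial states, which are annihilated by the odd conserved charges [5]. Every two-site product state is of this kind. Its on-shell overlaps are ratios of Gaudin-like determinants [6–9], and the theory now extends to matrix product states, higher rank, twists and the XYZ chain [10–12]. Outside this class there are isolated exact results [13,14]. Factorised formulas are expected only for integrable states [7,8], but Ref. [5] stresses that its findings are not a no-go theorem. It also leaves open whether annihilation by the odd charges forces two-site periodicity. A classification for cells of up to four sites has been carried out in the ABJM chain [15].

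In this work we treat all $G$ at once. For cells with a nonzero all-up component we obtain three results.

1. The recursion is solved for all lengths in terms of length-independent amplitudes (Theorem 1).
2. The only cells without clusters of three or more magnons are two-site products and helices. No other cell is annihilated even by the first odd charge (Theorem 2).
3. For every other cell, the overlaps with eigenstates are #P-hard (Theorem 3).

Theorem 4 proves off-shell hardness for periodic spin configurations, and so answers the question of Ref. [3] for the domain state.

Several tools are borrowed. We use the shuffle product [16] and a normal form of Poincaré–Dulac type. Apparent poles of overlaps were exploited for integrable states by Jiang and Pozsgay [8], and infinite rapidities by Brockmann et al. [17]. Our encoding of matchings adapts the reduction for 4-partition in Ref. [18]. The closest hardness result known to us is Ivanov's, for free fermions in four-mode entangled states [19]. There the one-particle orbitals are arbitrary input. Here the Hamiltonian and the cell are fixed, and only the length and the eigenstate vary.

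Section II recalls the Bethe Ansatz. Section III solves the recursion, and Section IV classifies the cells. Section V contains the hardness proofs, and Section VI our conclusions.

## II. The XXZ spin chain and the Bethe Ansatz

The periodic chain has Hamiltonian

$$H=\sum_{x=1}^N\left[\sigma^x_x\sigma^x_{x+1}+\sigma^y_x\sigma^y_{x+1}+\Delta(\sigma^z_x\sigma^z_{x+1}-1)\right].\tag{1}$$

Throughout, $\Delta$ is real and nonzero, and $2\Delta=q+q^{-1}$ with $q=e^\eta$. For down spins at $X=\{x_1<\dots<x_P\}$, the Bethe wave function is

$$\Psi(z|X)=\sum_{\sigma\in S_P}\prod_j z_{\sigma(j)}^{x_j}\prod_{j<l}f(z_{\sigma(j)},z_{\sigma(l)}),\qquad f(z,z')=\frac{1+zz'-2\Delta z}{z'-z}.\tag{2}$$

With $z_j=\sinh(\lambda_j+\eta/2)/\sinh(\lambda_j-\eta/2)$, this is the wave function of $B(\lambda_1)\cdots B(\lambda_P)|0\rangle$ up to explicit one-particle factors [1,3].

The function $\Psi$ is a symmetric Laurent polynomial in $z$, and shifting $X$ by one site multiplies it by $\prod_jz_j$. The functions $\Psi(\cdot|X)$ are linearly independent, because the lowest-degree part of $\Psi\prod_{j<l}(z_l-z_j)$ is $\det(z_l^{x_j})$. We also note that

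$$f(q,z)=q,\qquad f(z,q)=q^{-1}.\tag{3}$$

We call $z$ *on shell* if the $z_j$ are distinct and nonzero, no $f(z_j,z_l)$ vanishes, and

$$z_j^N=\prod_{l\ne j}\frac{f(z_j,z_l)}{f(z_l,z_j)}.\tag{4}$$

Then $\Psi$ is an eigenvector of $H$ and of the first odd charge $Q_3$. Up to normalisation, the eigenvalues are

$$\sum_j(z_j+z_j^{-1}-2\Delta)\qquad\text{and}\qquad\sum_j(z_j-z_j^{-1})(z_j+z_j^{-1}-2\Delta).\tag{5}$$

We shall need solutions with $P\ll N$. Write $z=e^{ip}$. Call $\alpha\in\mathbb R^k$ *regular* if the numbers $\zeta_a=e^{i\alpha_a}$ are distinct and $1+\zeta_a\zeta_{a'}-2\Delta\zeta_a\neq0$ for all $a,a'$, including $a=a'$.

For $p,p'$ in small complex discs around $\alpha_a,\alpha_{a'}$, write $-f(z,z')/f(z',z)=e^{i\Theta(p,p')}$. We choose the branches so that $\Theta$ is analytic, bounded, antisymmetric, and real for real arguments. Give each magnon $j$ a type $a(j)\in\{1,\dots,k\}$. Then (4) follows from

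$$Np_j=2\pi I_j+\sum_{l\ne j}\Theta(p_j,p_l),\qquad I_j\in\mathbb Z+\tfrac{P-1}2.\tag{6}$$

If each $2\pi I_j/N$ is close enough to $\alpha_{a(j)}$ and $N/P$ is large, Eq. (6) is a fixed-point equation for a contraction. It has a real solution with $p_j=2\pi I_j/N+O(P/N)$ and $\sum_jp_j=2\pi\sum_jI_j/N$.

## III. Solution of the recursive formulas

### A. Normal form

Let $N=GM$, and let $\langle\varphi|$ be a state of $G$ sites. Its component with down spins at $Y\subset\{1,\dots,G\}$ is $\varphi(Y)$. Until Section V C we assume $\varphi(\emptyset)\ne0$, and normalise $\varphi(\emptyset)=1$. Let $c(X)$ be the components of $\langle\varphi|^{\otimes M}$.

Fix distinct nonzero $z_1,\dots,z_P$ and put $K=\{1,\dots,P\}$. For $I\subset K$ define

$$S_M(I)=\sum_{|X|=|I|}c(X)\Psi(z_I|X),\qquad b(I)=S_1(I),\qquad y_I=\prod_{j\in I}z_j^G.\tag{7}$$

The overlap we want is $S_M(K)$. We call a nonempty set $I$ *resonant* if $y_I=1$.

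On functions of subsets of $K$ we introduce the product

$$(a*a')(I)=\sum_{J\subset I}a(J)\,a'(I\setminus J)\,F(J,I\setminus J),\qquad F(J,J')=\prod_{j\in J,\;l\in J'}f(z_j,z_l).\tag{8}$$

It is associative, and every $a$ with $a(\emptyset)=1$ is invertible. The map $(\tau a)(I)=y_Ia(I)$ is an automorphism. Sorting the terms of (2) by the magnons that lie in the first cell gives

$$S_{M+1}=b*\tau S_M,\qquad\text{so that}\qquad S_M=b*\tau b*\dots*\tau^{M-1}b.\tag{9}$$

This is the general recursion of Ref. [3].

For $|z_j|<1$, $S_M$ converges to the half-line overlap $L$, which obeys $L=b*\tau L$ and is a rational function of $z$. We define the *cluster amplitude*

$$w(I)=(1-y_I)L(I)=\sum_{\emptyset\ne J\subset I}b(J)\,F(J,I\setminus J)\,y_{I\setminus J}\,L(I\setminus J).\tag{10}$$

Iteration gives a sum over ordered partitions of $I$ into nonempty blocks:

$$w(I)=\sum_{(J_1,\dots,J_r)}\prod_tb(J_t)\prod_{t<t'}F(J_t,J_{t'})\prod_{t=2}^r\frac{y_{J_t\cup\dots\cup J_r}}{1-y_{J_t\cup\dots\cup J_r}}.\tag{11}$$

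In particular, $w(I)$ is finite when no proper subset of $I$ is resonant.

**Theorem 1.** *Let $\mathcal R$ be any family of nonempty subsets of $K$ containing all the resonant ones. There are unique functions $U,W$ with $U(\emptyset)=W(\emptyset)=1$, with $U=0$ on $\mathcal R$ and $W=0$ on the other nonempty sets, such that*

$$b*\tau U=U*W.\tag{12}$$

*They do not depend on $M$, and $W(A)=w(A)$ for every minimal member $A$ of $\mathcal R$. For all $M$,*

$$S_M=U*\mathcal W_M*\tau^MU^{-1},\qquad \mathcal W_M=W*\tau W*\dots*\tau^{M-1}W.\tag{13}$$

*If $z$ is on shell, $U$ drops out:*

$$S_M(K)=\sum_{(A_1,\dots,A_r)}\ \prod_tW(A_t)\prod_{t<t'}F(A_t,A_{t'})\sum_{0\le\mu_1<\dots<\mu_r<M}\ \prod_ty_{A_t}^{\mu_t}.\tag{14}$$

*The outer sum runs over ordered partitions of $K$ into members of $\mathcal R$.*

*Proof.* On a nonempty set $I$, Eq. (12) reads

$$W(I)+(1-y_I)U(I)=\sum_{\emptyset\ne J\subset I}b(J)F(J,I\setminus J)y_{I\setminus J}U(I\setminus J)-\sum_{\emptyset\ne J\subsetneq I}U(J)F(J,I\setminus J)W(I\setminus J).\tag{15}$$

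The right side involves $U$ and $W$ only on smaller sets. It determines $W(I)$ if $I\in\mathcal R$. Otherwise $y_I\ne1$, and it determines $U(I)$. On the proper subsets of a minimal $A$ we get $U=L$, so (15) reduces to (10) and $W(A)=w(A)$.

Substituting $b=U*W*\tau U^{-1}$ in (9), the product telescopes to (13).

On shell, multiplying (4) over $j\in J$ gives $y_J^MF(K\setminus J,J)=F(J,K\setminus J)$. Hence $(a*\tau^Ma')(K)=(a'*a)(K)$ for all $a,a'$. Taking $a=U*\mathcal W_M$ and $a'=U^{-1}$ gives $S_M(K)=\mathcal W_M(K)$, which is (14). ∎

If $\mathcal R$ consists exactly of the resonant sets, the inner sum in (14) is $\binom Mr$. In particular, for an on-shell state in which $K$ is the only resonant set,

$$S_M(K)=M\,w(K).\tag{16}$$

As an example, take the tilted ferromagnet $\langle\varphi|=\langle\uparrow|+u\langle\downarrow|$ and two magnons with momenta $\pm p$. Equations (11) and (16) give $S_N=Nu^2(1-\Delta)/(1-\cos p)$.

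### B. Active clusters

For $\Omega^G=1$, let $C_k(\Omega)$ be the irreducible variety $z_1\cdots z_k=\Omega$ in $(\mathbb C^\times)^k$. Its points with all $|z_j|=1$ are Zariski dense. A generic point has distinct coordinates and no resonant proper subset. We call $(k,\Omega)$ *active* if $w$ does not vanish identically on $C_k(\Omega)$.

**Lemma 1.** *Let $(k,\Omega)$ and $(k',\Omega')$ be active, with $\Omega\ne\Omega'$ if $k=k'=1$. If $F(A,B)/F(B,A)$ is not identically $1$ for $z_A\in C_k(\Omega)$ and $z_B\in C_{k'}(\Omega')$, then $(k+k',\Omega\Omega')$ is active.*

*Proof.* At a generic point of $C_k(\Omega)\times C_{k'}(\Omega')$, the only resonant sets are $A$, $B$ and $K=A\cup B$. Near that point take $\mathcal R=\{A,B,K\}$, so that $U$ and $W$ are analytic.

By (12), $L=U*L'$, where $L'=W*\tau L'$. The function $L'$ is supported on $\emptyset,A,B,K$, and $U$ vanishes on $A,B,K$. Therefore $L(K)=L'(K)$. On the hypersurface $y_Ay_B=1$ this gives

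$$w(K)=W(K)+w(A)\,w(B)\,\frac{y_AF(B,A)-F(A,B)}{1-y_A}.\tag{17}$$

The right side has a pole at $y_A=1$, so it is not identically zero. ∎

**Lemma 2.** *If $(k,\Omega)$ is active, and either $k\ge3$, or $k=2$ and $\Omega\ne1$, then $(2k,\Omega^2)$ is active.*

*Proof.* We check the hypothesis of Lemma 1 for $z,z'\in C_k(\Omega)$. Up to a sign, $F(A,B)/F(B,A)$ equals

$$\prod_{j,l}\frac{1+z_jz'_l-2\Delta z_j}{1+z_jz'_l-2\Delta z'_l}.$$

For $k\ge3$, restrict to the irreducible hypersurface $z'_1=2\Delta-1/z_1$, where the numerator vanishes. The denominator with $j=l=1$ becomes $2\Delta(z_1+1/z_1-2\Delta)$. Every other denominator depends on a further free coordinate, since any two of the $z_j$, and any two of the $z'_l$, are independent. None vanishes identically, so the ratio has a zero.

For $k=2$, let $z'_1\to\infty$, so that $z'_2\to0$. The ratio tends to $r(z_1)r(\Omega/z_1)$, where $r(z)=z(2\Delta z-1)/(2\Delta-z)$. As $z_1\to\infty$, this tends to $\Omega\neq1$. ∎

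## IV. Classification of the product states

We call $\varphi$ *elementary* if it is a tensor power of a one-site or two-site state, or if it is a helix

$$\bigotimes_{x=1}^G\left(\langle\uparrow|+a\,q^{\pm x}\langle\downarrow|\right),\qquad q^G=1.$$

We use two published facts. Two-site product states are annihilated by $Q_3$ [5]; since the density of $Q_3$ is polynomial in $\Delta$, this holds for every $\Delta$. Helices are annihilated by the Hamiltonian (1) [20].

**Theorem 2.** *Let $\Delta\ne0$ and $\varphi(\emptyset)=1$. The cell is elementary if and only if no $(k,\Omega)$ with $k\ge3$ is active. A non-elementary cell has an active $(k,\Omega)$ with $k$ even and $k\ge6$. Moreover, if $\langle\varphi|^{\otimes M}Q_3=0$ for infinitely many $M$, then $\varphi$ is elementary.*

The second assertion follows from the first and Lemma 2. We prove the others in three steps.

### A. States annihilated by a charge

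Suppose that $H$ or $Q_3$ annihilates $\langle\varphi|^{\otimes M}$ for infinitely many $M$, and that $(k,\Omega)$ is active with $k\ge3$.

Neither eigenvalue in (5) vanishes identically on $C_k(\Omega)$. Indeed, after eliminating $z_k$, the highest pure power of $z_1$ occurs only once. We can therefore choose a regular $\alpha$ with $e^{i\alpha}\in C_k(\Omega)$ at which no proper subset is resonant, and at which $w$ and the eigenvalue are both nonzero.

Choose quantum numbers with $2\pi I_j/N\to\alpha_j$ and $2\pi\sum_jI_j/N=\sum_j\alpha_j$. This is possible because $\Omega^N=1$. For large $N$, Eqs. (6) and (16) give an eigenvector with nonzero eigenvalue and nonzero overlap, a contradiction.

Thus elementary cells have no active cluster with $k\ge3$. It remains to prove the converse, which also gives the last assertion of the theorem.

### B. One and two magnons

Assume that no cluster with $k\ge3$ is active. By Lemma 2, $(2,\Omega)$ is inactive for all $\Omega\ne1$. Write

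$$u_x=c(\{x\})=\sum_{\omega^G=1}\hat u_\omega\,\omega^{-x},\qquad g(x,d)=c(\{x,x+d\})-u_xu_{x+d}.$$

Then $w(\omega)=G\hat u_\omega$. The function $g$ is $G$-periodic in $x$, and it vanishes when $x$ and $x+d$ lie in different cells. In particular, $g(G,d)=0$.

Put $\hat g(\Omega,d)=\sum_{x=1}^G\Omega^xg(x,d)$. Summing the two-magnon wave function on the half-line, we find on $C_2(\Omega)$ that $w=f(z_1,z_2)\Gamma(z_2)+f(z_2,z_1)\Gamma(z_1)$, where

$$\Gamma(z)=G\sum_\omega\hat u_\omega\hat u_{\Omega/\omega}\,\frac z{\omega-z}+\sum_{d\ge1}\hat g(\Omega,d)\,z^d.\tag{18}$$

The last sum is finite. Hence $(2,\Omega)$ is inactive exactly when

$$\Phi(z)=\Phi(\Omega/z),\qquad\Phi(z)=\frac{\Gamma(z)}{1+\Omega-2\Delta z}.\tag{19}$$

This has two consequences.

**(a)** Since $\Gamma(0)=0$, the value $\Phi(0)$ is zero for $\Omega\ne-1$ and finite for $\Omega=-1$. By (19), the same holds at infinity. So if $(2,\Omega)$ is inactive, then $\hat g(\Omega,d)=0$, except possibly for $(\Omega,d)=(-1,1)$.

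**(b)** If $\hat u_\omega\ne0$ and $\Omega=\omega^2$, then $\Gamma$ has a simple pole at $\omega$. This is a fixed point of $z\mapsto\Omega/z$, where an invariant function cannot have a simple pole. So if $(2,\omega^2)$ is inactive, then $1+\omega^2-2\Delta\omega=0$, that is, $\omega=q^{\pm1}$.

By (b), there are two cases.

*Case 1: $\hat u_\omega=0$ unless $\omega^2=1$.* Then $u_x$ is 2-periodic, and it is constant if $G$ is odd. By (a), $g(x,d)$ is independent of $x$ for $d\ge2$, and hence zero. Also by (a), $g(x,1)$ is 2-periodic, and it is constant if $G$ is odd. Since $g(G,1)=0$, it can be nonzero only for even $G$ and odd $x$. These are the one- and two-magnon components of a tensor power of a one-site or two-site state.

*Case 2: $\hat u_q\ne0$, with $q^G=1$ and $q^2\ne1$,* after exchanging $q$ and $q^{-1}$ if necessary. Since $\Delta\ne0$, we have $q^4\ne1$. For $z_A=q$, Eq. (3) gives $F(A,B)/F(B,A)=q^{2|B|}$.

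Lemma 1 with $|B|=2$ shows that $(2,1)$ is also inactive. With $|B|=1$, it then shows that $\hat u_\omega=0$ for $\omega\ne q$. Finally, (a) and $g(G,1)=0$ give $g=0$. These are the one- and two-magnon components of a helix.

In both cases there is an elementary cell $\chi$ that agrees with $\varphi$ for $|Y|\le2$.

### C. Three or more magnons

Suppose that $\varphi\ne\chi$, and let $k\ge3$ be the smallest magnon number at which they differ. By (11), their $k$-magnon cluster amplitudes differ by

$$\sum_{|Y|=k}\delta(Y)\Psi(z|Y),\qquad\delta=\varphi-\chi.$$

This vanishes on every $C_k(\Omega)$, by our assumption on $\varphi$ and by Section IV A applied to $\chi$.

Let $\ell$ be the largest value of $x_k-x_1$ on the support of $\delta$. Put $z_1=t$ and $z_k=v/t$, with $v=\Omega/(z_2\cdots z_{k-1})$, and let $t\to0$. All factors $f$ have finite limits. In particular, for $1<j<k$,

$$f(z_1,z_j)f(z_j,z_k)\to1,\qquad f(z_1,z_k)\sim t\,\frac{1+v}v.$$

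A term of (2) with $z_1$ at $x$ and $z_k$ at $x'$ is therefore $O(t^{x-x'+1})$ if $x<x'$, and $O(t)$ otherwise. The coefficient of $t^{1-\ell}$ gives

$$\frac{1+v}v\sum_{Y:\;x_k-x_1=\ell}\delta(Y)\,\Omega^{x_k}\,\Psi(z_2,\dots,z_{k-1}\,|\,x_2-x_k,\dots,x_{k-1}-x_k)=0.\tag{20}$$

As $k\ge3$, the prefactor is not identically zero. Fourier inversion in $\Omega$ separates the values $x_k\in\{1,\dots,G\}$. Linear independence of the wave functions then gives $\delta(Y)=0$ whenever $x_k-x_1=\ell$. This contradicts the choice of $\ell$, so $\varphi=\chi$ and Theorem 2 is proved. ∎

## V. Proof of hardness

### A. Statement

From now on $\Delta$ and the components of $\varphi$ are fixed algebraic numbers. Consider a subroutine that receives $N$ and $D$ in unary, has access to the digits of the $z_j$, and returns $|S_M(K)|^2$ with error at most $2^{-D}$.

We call the overlaps *#P-hard* if, with this subroutine, the perfect matchings of any bipartite graph can be counted in polynomial time. That counting problem is the permanent of a 0/1 matrix, and it is #P-complete [21]. A formula made of polynomially many determinants or Pfaffians of polynomial size, with efficiently computable entries and prefactors, would implement the subroutine in polynomial time.

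**Theorem 3.** *Let $\Delta\ne0$, and let $\varphi$ be a non-elementary cell with $\varphi(\emptyset)\ne0$. Its overlaps are #P-hard, even when restricted to on-shell Bethe states with real momenta.*

The same then holds for normalised overlaps, because the norms are Gaudin determinants [1].

### B. Reduction from the permanent

By Theorem 2 there is an active $(k,\Omega)$ with $k=2\kappa\ge6$. We take a bipartite graph with $n$ edges, no isolated vertices, and the same number of vertices on each side. Let $\mathrm{per}$ be its number of perfect matchings. We use $P=kn$ magnons, labelled $j=(a,s)$ with type $a\le k$ and index $s\le n$. Below, "polynomial" refers to $n$, and constants may depend on $\Delta$ and $\varphi$.

**Step 1: encoding the graph.** Number the vertices on each side $1,2,\dots$, and put $\beta=n+1$. Form $\kappa$ lists of $n$ integers.

- List 1 contains $-u-\beta v$ for each edge $(u,v)$.
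- List 2 contains $\deg u$ copies of each left vertex $u$. One marked copy has value $u+\beta^2$, and the others have value $u$.
- List 3 contains $\deg v$ copies of each right vertex $v$. One marked copy has value $\beta v-\beta^2$, and the others have value $\beta v$.
- The remaining lists contain zeros.

If $\nu_{c,s}$ is entry $s$ of list $c$, set

$$m_{(2c-1,s)}=\nu_{c,s}+\beta^{c+2}s,\qquad m_{(2c,s)}=-\beta^{c+2}s.\tag{21}$$

These integers are polynomially bounded. A sum $\sum_td_t\beta^t$ with integers $|d_t|<\beta$ vanishes only if every $d_t$ does. So the $m_j$ of a given type are distinct.

For the same reason, a set with one magnon of each type has $\sum m_j=0$ exactly when both of the following hold:

- The magnons of types $2c-1$ and $2c$ have the same index, for every $c$.
- The two chosen vertex copies belong to the ends of the chosen edge, and are both marked or both unmarked.

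In a partition of $K$ into such sets, the edges that receive marked copies form a perfect matching. The number of ordered partitions is therefore

$$\mathcal N=(n!)^{\kappa-2}\prod_{\text{vertices}}(\deg-1)!\;\cdot\;\mathrm{per}.\tag{22}$$

**Step 2: excluding other resonances.** Fix a regular $\alpha^*$ with $e^{i\alpha^*}\in C_k(\Omega)$, no resonant proper subset, and $w\ne0$. Fix a small neighbourhood of it in which $w$ is analytic and bounded away from zero.

We need an integer $R$ and a point $\alpha$ well inside this neighbourhood, with $\alpha_a\in2\pi\mathbb Z/(GR)$ and $\sum_a\alpha_a=\sum_a\alpha_a^*$, such that

$$G\sum_an_a\alpha_a\notin2\pi\mathbb Z\quad\text{for all integers }0\le n_a\le n\text{ that are not all equal}.\tag{23}$$

Write $\alpha_a=2\pi r_a/(GR)$ for $a<k$, and let each $r_a$ range over about $c_0R$ consecutive integers, with $c_0$ a small constant. Condition (23) fails when $\sum_{a<k}(n_a-n_k)r_a\equiv0\pmod R$.

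There are fewer than $(2n+1)^{k-1}$ such congruences, and each excludes a fraction $O(n/R)$ of the choices. Hence some $R=O(n^k)$ suffices, and $\alpha$ can be found by exhaustive search in polynomial time. We put $\zeta_a=e^{i\alpha_a}$.

**Step 3: the eigenstates.** For a large integer $\Lambda$, let $\epsilon=1/\Lambda$ and $M=R\Lambda^2$. For a magnon $j$ of type $a$, choose

$$2\pi I_j=N(\alpha_a+2\pi\epsilon m_j)+(-1)^a\pi.$$

These $I_j$ are half-odd integers, as required for even $P$. Equation (6) becomes

$$p_j=\alpha_a+2\pi\epsilon m_j+\frac{\epsilon^2\theta_j}{GR},\qquad\theta_j=(-1)^a\pi+\sum_{l\ne j}\Theta(p_j,p_l).\tag{24}$$

These equations make sense for complex $\epsilon$. There is a radius $\rho$, with $1/\rho$ polynomial, such that for $|\epsilon|\le\rho$ they define a contraction on a polydisc $|\theta_j|\le\text{const}\cdot P$. The solution is analytic in $\epsilon$, is real for real $\epsilon$, and can be computed to any number of digits in polynomial time.

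At $\epsilon=0$, $\theta_j$ depends only on the type of $j$. Its sum over the $k$ types is zero, because $\Theta$ is antisymmetric and $k$ is even.

Call a set *balanced* if it contains equally many magnons of each type. Let $\mathcal R$ consist of the nonempty balanced sets with $\sum m_j=0$. After decreasing $\rho$ by a polynomial factor, the following hold for $|\epsilon|\le\rho$.

- For distinct magnons of the same type, $(z_l-z_j)/\epsilon$ is analytic and bounded away from zero.
- For unbalanced $I$, we have $|1-y_I|\ge2/R$, by (23).
- For nonempty balanced $I\notin\mathcal R$, $(1-y_I)/\epsilon$ is analytic and has modulus at least $1$.
- For $I\in\mathcal R$, we have $y_I=\exp\big(i\epsilon^2\sum_{j\in I}\theta_j/R\big)$.

Thus the roots at $\epsilon=1/\Lambda\le\rho$ are on shell, and (14) applies with this $\mathcal R$.

**Step 4: the leading singularity.** Say that a function has *order at most $d$* if its product with $\epsilon^d$ is analytic on $|\epsilon|\le\rho$ and bounded there by $2^{\mathrm{poly}(n)}$. Let $e(I)$ be the number of pairs of magnons of equal type in $I$. Then $b(I)$ has order at most $0$, and $F(J,J')$ has order at most $e(J\cup J')-e(J)-e(J')$.

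We claim that

$$\operatorname{ord}U(I)\le e(I)+\lfloor|I|/k\rfloor,\qquad\operatorname{ord}W(A)\le e(A)+|A|/k-1\quad(A\in\mathcal R).$$

By induction, the right side of (15) has order at most $e(I)+\lfloor(|I|-1)/k\rfloor$. Division by $1-y_I$ raises the order only for balanced $I$, and then by one. This gives the stated orders. The same induction bounds the rescaled functions by $C^{2|I|-1}$, for a single $C=2^{\mathrm{poly}(n)}$.

The inner sum in (14) is a complete symmetric polynomial in the partial products of the $y_{A_t}$, up to a monomial factor. It equals

$$M^r\prod_ty_{A_t}^{\,t-1}\oint\frac{dv}{2\pi i}\,\frac{(1+v/M)^M}{\prod_{t=0}^r(v-v_t)},\qquad v_t=M\big(y_{A_{t+1}}\cdots y_{A_r}-1\big),\quad v_r=0.\tag{25}$$

With $M=R/\epsilon^2$, the $v_t$ are analytic, are $O(P^2)$, and vanish at $\epsilon=0$. We integrate over a fixed circle of radius $O(P^2)$ enclosing them. On it, $\exp[M\log(1+v/M)]$ is analytic in $\epsilon$ and bounded by $2^{\mathrm{poly}(n)}$. So (25) has order at most $2r$, and its product with $\epsilon^{2r}$ tends to $R^r/r!$.

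A term of (14) with $r$ blocks therefore has order at most $e(K)+(n-r)+2r$. Since $r\le n$, the function

$$Z(\epsilon)=\epsilon^{\,e(K)+2n}\,S_M(K)$$

extends analytically to $|\epsilon|\le\rho$, with a bound $2^{\mathrm{poly}(n)}$. Only the terms with $r=n$ contribute to $Z(0)$.

These terms are the partitions counted in (22). Their blocks are minimal in $\mathcal R$, so $W(A_t)\to w(\zeta)$. Let $\sigma_a(t)$ be the index of the magnon of type $a$ in $A_t$. Then

$$\epsilon^{e(K)}\prod_{t<t'}F(A_t,A_{t'})\to\Xi^{n(n-1)/2}\prod_a\frac{\operatorname{sgn}\sigma_a}{V_a},$$

where

$$V_a=\prod_{s<s'}\big(m_{(a,s')}-m_{(a,s)}\big),\qquad\Xi=\prod_{a\ne a'}f(\zeta_a,\zeta_{a'})\prod_a\frac{1+\zeta_a^2-2\Delta\zeta_a}{2\pi i\,\zeta_a}.$$

By Step 1, $\sigma_{2c-1}=\sigma_{2c}$, so the signs cancel. We obtain

$$Z(0)=\frac{R^n\,w(\zeta)^n\,\Xi^{n(n-1)/2}}{n!\,\prod_aV_a}\;\mathcal N.\tag{26}$$

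The coefficient of $\mathrm{per}$ in (26) is efficiently computable, and its modulus lies between $2^{-\mathrm{poly}(n)}$ and $2^{\mathrm{poly}(n)}$.

**Step 5: extrapolation.** The function $\tilde Z(\epsilon)=Z(\epsilon)\overline{Z(\bar\epsilon)}$ is analytic on the disc, and is bounded there by $2^E$ with $E$ polynomial. The subroutine evaluates it at the points

$$\epsilon_t=\frac1{\Lambda_0+t},\qquad t=1,\dots,T,\qquad\Lambda_0=\lceil4/\rho\rceil.$$

By Hermite's remainder formula, the Lagrange interpolant through these values differs from $\tilde Z(0)$ at $\epsilon=0$ by

$$\left|\oint_{|\epsilon|=\rho}\frac{d\epsilon}{2\pi i}\,\frac{\tilde Z(\epsilon)}\epsilon\prod_{t=1}^T\frac{\epsilon_t}{\epsilon_t-\epsilon}\right|\le2^E\,3^{-T}.$$

The Lagrange weights have modulus at most $(\Lambda_0+T)^T$. Hence a polynomial $T$ and a polynomial number of digits determine $|Z(0)|^2$ accurately enough to read off the integer $\mathrm{per}$. All the chains used have polynomial length. This proves Theorem 3. ∎

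### C. Specific states: periodic spin configurations

The domain state $\uparrow\uparrow\downarrow\downarrow\cdots$ of Ref. [3] has $\varphi(\emptyset)=0$. We reach it by sending some of the rapidities to infinity.

**Theorem 4.** *Suppose that $q=\pm1$, or that $q$ is not a root of unity. Then the off-shell overlaps with any fixed periodic spin configuration, other than the two ferromagnetic and the two Néel configurations, are #P-hard.*

The four exceptions are solvable. The all-up state is trivial, the all-down state gives the homogeneous Izergin determinant [1], and the Néel states give the determinant of Refs. [3,4].

*Proof.* By doubling the cell we may take $G$ even. Let the cell contain $h$ down spins, with $0<h<G$, and let $X$ be the set of the $hM$ down spins of the chain.

An infinite rapidity corresponds to $z=q$. By (2) and (3),

$$\Psi(z,q\,|\,X)=\sum_{x\in X}q^{\,x+\#\{x'\in X:\,x'>x\}-\#\{x'\in X:\,x'<x\}}\;\Psi(z\,|\,X\setminus\{x\}).\tag{27}$$

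Apply this polynomial identity $s=hM-P$ times. The sum over the orders in which sites are removed gives $[s]_q!=\prod_{j=1}^s(q^{j-1}+q^{j-3}+\dots+q^{1-j})$. If $\mathrm{rk}(x)$ denotes the rank of $x$ in $X$, the result is

$$\Psi(z,q,\dots,q\,|\,X)=[s]_q!\;q^{\sum_{x\in X}x-P(hM+1)}\sum_{|Y|=P}\Psi(z|Y)\prod_{x\in Y}u_x.\tag{28}$$

Here $u_x=q^{2\,\mathrm{rk}(x)-x}$ for $x\in X$, and $u_x=0$ otherwise.

The prefactor is nonzero by the assumption on $q$. Since $q$ is algebraic, its modulus lies between $2^{-\mathrm{poly}(N)}$ and $2^{\mathrm{poly}(N)}$. The subroutine therefore gives the overlaps with $\bigotimes_x(\langle\uparrow|+u_x\langle\downarrow|)$, where

$$u_{x+G}=\gamma^{-G}u_x,\qquad\gamma^G=q^{G-2h}.$$

If $q=\pm1$ or $h=G/2$, this state is periodic and has all-up component $1$. It is not elementary, because the support of $u_x$ is not 2-periodic. Theorem 3 applies.

In the remaining case, $q$ is not a root of unity and $h\ne G/2$. We redefine $y_I=\prod_{j\in I}(z_j/\gamma)^G$, and replace $z_j^N$ by $(z_j/\gamma)^N$ in (4). The varieties $C_k(\Omega)$ are now labelled by $(\Omega/\gamma^k)^G=1$. The proofs of Theorem 1 and of Lemmas 1 and 2 are unchanged. Equations (18) and (19) hold with $g=0$ and with $\omega$ running over the solutions of $\omega^G=\gamma^G$.

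Choose $\omega$ with $\hat u_\omega\ne0$. Since $\omega^G=q^{G-2h}$ and $0<h<G$, we have $\omega\ne q^{\pm1}$. Since $h\neq G/2$, we have $\omega^2\ne1$. By (b) in Section IV B, $(2,\omega^2)$ is active. Applying Lemma 2 twice shows that $(8,\omega^8)$ is active.

We now repeat Section V B with $z_j=\gamma e^{ip_j}$ and $\zeta_a=\gamma e^{i\alpha_a}$. The phases $\Theta$ may be complex. Their reality served only to make the momenta real, which is not needed off shell. ∎

For $\Delta=1$, Eq. (27) is the action of the total spin-lowering operator. The vectors used in the proof are then eigenstates, so for the XXX chain Theorem 4 also holds for overlaps with eigenstates.

## VI. Conclusions

We have solved the overlap recursion for every unit cell with a nonzero all-up component, and determined when its solution can be simple. Two-site product states have determinant formulas on shell [7–9], and helices are themselves eigenstates. Every other such cell contains clusters of at least three magnons, and its overlaps with eigenstates are as hard as the permanent. Within this class, annihilation by $Q_3$ forces two-site periodicity, with helices as the only possible exceptions. For periodic spin configurations, under the assumption of Theorem 4, the known off-shell determinants are the only efficient formulas unless permanents can be computed in polynomial time.

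The hardness statements are worst-case results about evaluation to high precision, and the proofs use states with few finite rapidities. They do not exclude approximations or exact results in the thermodynamic limit.

Three questions are left open. We have not classified general cells with $\varphi(\emptyset)=0$. We have not shown that the domain state is hard on shell for $\Delta\ne1$. Finally, Eq. (13) solves the off-shell recursions for the tilted ferromagnet and the tilted Néel state, but we have not decided whether those solutions can be evaluated in polynomial time.
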